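\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\uDiff}{\widetilde{\mathrm{Diff}}_+(S^1)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title{A short proof that loop groups and diffeomorphism groups
of the circle are colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henriques proved that loop groups and the universal cover of $\Diff_+(S^1)$,
together with their central extensions and their based versions, are colimits
of subgroups supported in intervals. We give a short self-contained proof that
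treats all these groups at once. It consists in following one point of the real
line through a word in locally supported elements, and shortening the word
where the point turns back.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

Consider a family of subgroups of a topological group $\cG$, ordered by
inclusion. Its \emph{colimit} is the group generated by the members of the
family, subject only to the relations that hold inside each member and to the
identifications given by the inclusions. It carries the finest group topology
for which the maps from the members are continuous. To say that the colimit is
$\cG$ is to say that every compatible system of continuous homomorphisms defined
on these subgroups extends uniquely to a continuous homomorphism on $\cG$.

Let $S^1=\R/\Z$, with base point $0$. An \emph{interval} is a closed connected
subset of $S^1$ which has non-empty interior and is not the whole circle.
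Let $G$ be a connected, simply connected Lie group (it need not be compact or
simple). Throughout, $\cG$ stands for any of the following four groups, with the
$C^\infty$ topology:
\begin{itemize}
\item the loop group $LG$ of smooth $1$-periodic maps $\R\to G$;
\item the universal cover $\uDiff$ of $\Diff_+(S^1)$, which consists of the
increasing diffeomorphisms $g$ of $\R$ with $g(x+1)=g(x)+1$;
\item their \emph{based} subgroups $\Omega G$ and $\Diff_*(S^1)$, whose elements
agree with the neutral element $e$ to infinite order at $0$.
\end{itemize}
In each case the elements of $\cG$ are functions on $\R$. The \emph{support} of
$g$ is the closure of the image in $S^1$ of $\{x\in\R: g(x)\ne e(x)\}$, and
$\cG(A)$ is the subgroup of elements with support in $A\subset S^1$. For $LG$ and
$\uDiff$, the group $\cG(I)$ of an interval $I$ is usually written $L_IG$ and
$\Diff_0(I)$, respectively.

A \emph{central extension} of $\cG$ is a continuous surjective homomorphism
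$q:\hG\to\cG$ which has central kernel $Z$ and admits a continuous section near
$e$. We allow $\hG=\cG$, and we put $\hG(I):=q^{-1}(\cG(I))$.
The purpose of this paper is to give a simpler proof of the following results of
Henriques \cite[Theorems 3, 4, 11, 12, Propositions 10, 19]{Hen}.

\begin{theorem}\label{thm: main}
For every central extension $\hG$ of $\cG$, the inclusions induce an isomorphism
of topological groups
\[
\colim_{I\subset S^1}\,\hG(I)\;\cong\;\hG .
\]
\end{theorem}

\begin{theorem}\label{thm: based}
If $\cG$ is based and $\hG$ is Hausdorff, then $\hG$ is also the colimit, in the
category of Hausdorff topological groups, of those $\hG(I)$ for which $0$ is not
in the interior $\mathring I$.
\end{theorem}

In particular,
\[
\begin{aligned}
LG&=\colim_I\, L_IG, &\qquad \uDiff&=\colim_I\,\Diff_0(I),\\
\widetilde{LG}^k&=\colim_I\, \widetilde{L_IG}^k, &\qquad
\Diff_+^{\R\times\Z}(S^1)&=\colim_I\,\Diff_0^\R(I).
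\end{aligned}
\]
Here $\widetilde{LG}^k$ is the level $k$ extension of $LG$ by $U(1)$, for $G$
compact and simple, and $\Diff_+^{\R\times\Z}(S^1)$ is the universal cover of the
Virasoro--Bott group, an extension of $\uDiff$ by $\R$. We also recover the
sharper statements \cite[Theorems 6, 18]{Hen}, in which only the intervals of a
given cover are used: see Theorem~\ref{thm: cover}.

The difficulty is to show that the map from the colimit to $\cG$ is injective.
Henriques starts from the simple connectivity of $\cG$, which for $LG$ rests on
the vanishing of $\pi_2(G)$. He fills each relation with a van Kampen diagram,
fragments the relations given by its triangles, and reorders the fragments. The
argument is then repeated for diffeomorphisms, with estimates on the growth of
supports under conjugation. In the setting of representations of conformal nets,
Adamo, Giorgetti and Tanimoto \cite{AGT} take another route. They glue fragments
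into a local representation, check the group law near the identity, and apply
Pontryagin's extension theorem for simply connected groups.

The proof below uses no information about $\pi_1(\cG)$, no extension theorem, and
no estimates on the growth of supports. Given a relation between elements with
small supports, we apply them one after the other to a point $x\in\R$. The point
comes back to where it started, so somewhere it stops or turns round, and there
the word can be shortened. In the end only elements that are trivial near $x$
remain. This is Lemma~\ref{lem: puncture}, which is the new step.

\begin{remark*}
Several ingredients are borrowed, and are reproved here. The formula in
Lemma~\ref{lem: frag} is the standard fragmentation formula, as in the appendix
of D'Antoni, Fredenhagen and K\"oster \cite{DFK}, and
Lemma~\ref{lem: letters}(ii) is a group-theoretic analogue of their
Proposition~2. The deduction of Theorem~\ref{thm: main} from
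Theorem~\ref{thm: cover}, and the use of approximation in
Theorem~\ref{thm: based}, follow \cite{Hen}. Shortening a word at an extremum is
the idea of peak reduction, which goes back to Whitehead \cite{Whi}. Reading off
relations from an action on a simply connected space, here $\R$, is in the spirit
of Macbeath \cite{Mac}. For loops the subgroups $\cG(I)$ are normal, and our way
of moving letters past each other is familiar from crossed modules \cite{Bro};
see \cite{KX} for a homotopical treatment of such systems of normal subgroups.
\end{remark*}

\begin{remark*}
The same proofs apply to loops and diffeomorphisms of class $C^r$, $r\ge1$, with
``infinite order'' replaced by ``order $r$''.
\end{remark*}

\section{Colimits and central extensions}

\subsection{Loop groups and diffeomorphism groups}

An \emph{arc} is the interior of an interval, and a \emph{lift} of an arc is a
component of its preimage in $\R$. For $U\subset S^1$ and $x\in\R$, we write
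$U\setminus x$ for $U$ with the image of $x$ removed.

The group $\cG$ acts on $\R$, and hence on $S^1$, by
\[
g\cdot x:=x\quad\text{for loops},\qquad\qquad
g\cdot x:=g(x)\quad\text{for diffeomorphisms}.
\]
We have $g\,\cG(A)\,g^{-1}=\cG(g\cdot A)$. An element of $\cG(A)$ fixes the points
of $\R$ that do not lie over $A$. It therefore preserves $A$ and, if $A$ is an
arc, each lift of $A$. An element supported in a finite disjoint union of arcs, or
of intervals, is in a unique way a product of elements supported in the individual
pieces.

The groups $\cG$ and $\cG(I)$ are connected. For diffeomorphisms, they are convex
sets of functions. For loops, this is the hypothesis $\pi_0(G)=\pi_1(G)=0$:
deform a loop by reparametrisation until it is constant near the points where it
is required to be flat, and then choose a smooth null-homotopy relative to
neighbourhoods of these points.

\begin{lemma}\label{lem: frag}
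Let $U_1,\dots,U_m$ be an open cover of $S^1$. There are a neighbourhood $V$ of
$e\in\cG$ and continuous maps $f_i:V\to\cG(U_i)$ such that, for all $g\in V$,
\[
g=f_1(g)\cdots f_m(g)\qquad\text{and}\qquad \supp f_i(g)\subset\supp g .
\]
\end{lemma}

\begin{proof}
Take a smooth partition of unity $(\chi_i)$ with $\supp\chi_i\subset U_i$, and put
$\lambda_i:=\chi_1+\dots+\chi_i$. For loops and for diffeomorphisms respectively,
let
\[
g^{(i)}(x):=\exp\big(\lambda_i(x)\log g(x)\big),\qquad\quad
g^{(i)}(x):=x+\lambda_i(x)\big(g(x)-x\big).
\]
For $g$ close to $e$, these are elements of $\cG$ that depend continuously on $g$,
with $g^{(0)}=e$ and $g^{(m)}=g$. Set $f_i(g):=(g^{(i-1)})^{-1}g^{(i)}$. It agrees
with $e$ wherever $g^{(i-1)}$ and $g^{(i)}$ agree, in particular wherever
$\chi_i(x)=0$ or $g(x)=e(x)$.
\end{proof}

\begin{lemma}\label{lem: germ}
Let $\tilde J$ be a lift of an arc $J$, and let $x\in\tilde J$. Every $g\in\cG$ with
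$g\cdot x\in\tilde J$ belongs to $\cG(J)\,\cG(S^1\setminus x)$.
\end{lemma}

\begin{proof}
The set $Y:=\{g\in\cG: g\cdot x\in\tilde J\}$ is connected: it is all of $\cG$ for
loops, and it is convex for diffeomorphisms. It is partitioned into the double
cosets
\[
\cG(J)\,g\,\cG(S^1\setminus x)\;=\;\cG(J)\,\cG(S^1\setminus g\cdot x)\,g,
\qquad g\in Y.
\]
By Lemma~\ref{lem: frag} for the cover $\{J,\,S^1\setminus g\cdot x\}$, the right
hand side is a neighbourhood of $g$. So these double cosets are open, and $Y$ is
the double coset of $e$.
\end{proof}

\subsection{The colimit over a cover}

We shall obtain Theorem~\ref{thm: main} from a more precise statement.

\begin{theorem}\label{thm: cover}
Let $\cI$ be a set of intervals which contains all subintervals of its members, and
assume that the interiors of its members cover $S^1$. Let $C$ be the quotient of
$\colim_{I\in\cI}\cG(I)$ by the relations $gh=hg$, for $g\in\cG(I)$ and
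$h\in\cG(I')$ with disjoint supports and $I,I'\in\cI$. Then the homomorphism
$\pi:C\to\cG$ induced by the inclusions is an isomorphism of topological groups.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm: main}, assuming Theorem~\ref{thm: cover}]
Let $\cI$ consist of all intervals. Two disjoint closed proper subsets of $S^1$
cannot cover it, so they lie in a common interval. The relations $gh=hg$ thus
hold already in the colimit, and $\colim\cG(I)=\cG$.

Now let $\widehat C:=\colim\hG(I)$. Any two intervals are joined by a zig-zag of
inclusions, so the copies of $Z$ in the groups $\hG(I)$ become a single central
subgroup of $\widehat C$, which maps bijectively onto $Z\subset\hG$. The quotient of
$\widehat C$ by that subgroup is $\colim\cG(I)=\cG$. Hence $\widehat C\to\hG$ is a
continuous bijection. Apply Lemma~\ref{lem: frag} to a cover by two arcs
$\mathring I_1,\mathring I_2$, and let $\sigma$ be a local section of $q$. For
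$g\in\hG$ near $e$, we have
\begin{equation}\label{eq: lift}
g=ab,\qquad a:=\sigma\big(f_1(q(g))\big)\in\hG(I_1),\qquad b:=a^{-1}g\in\hG(I_2).
\end{equation}
Both factors depend continuously on $g$. So the inverse homomorphism
$\hG\to\widehat C$ is continuous near $e$, and hence everywhere.
\end{proof}

We turn to Theorem~\ref{thm: cover}. If $g$ is supported in some $I\in\cI$, let $[g]$
be its image in $C$. This does not depend on $I$: if $I'$ is another choice, then
$g$ is a product of elements supported in the components of $I\cap I'$, and each
non-trivial factor comes from a common subinterval of $I$ and $I'$. For
$U\subset S^1$ open, let
\[
C(U)\subset C\quad\text{be the subgroup generated by the $[g]$ with }
\supp g\subset U .
\]
Thus $C(S^1)=C$ and $\pi(C(U))\subset\cG(U)$. The group $C$ acts on $\R$ and on
$S^1$ through $\pi$.

By compactness, there is $0<\varepsilon<\frac12$ such that $\cI$ contains every
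interval of length at most $2\varepsilon$. Call an arc \emph{short} if its length is
at most $\varepsilon$. Then
\begin{equation}\label{eq: rule}
[g][h]=[gh]\quad\text{for $g,h\in\cG(J\cup J')$,\, if $J$ and $J'$ are short arcs
that meet.}
\end{equation}
A \emph{letter in $U$} is an element $[g]$ with $g\in\cG(J)$ for some short arc
$J\subset U$.

\begin{lemma}\label{lem: letters}
Let $U\subset S^1$ be open.\\
{\rm(i)} The letters in $U$ generate $C(U)$.\\
{\rm(ii)} For every $c\in C$, we have $c\,C(U)\,c^{-1}=C(c\cdot U)$.
\end{lemma}

\begin{proof}
(i) Let $g$ be supported in $I\cap U$, with $I\in\cI$. Its support is covered by
finitely many disjoint intervals contained in $I\cap U$, so we may assume that
$I\subset U$. Apply Lemma~\ref{lem: frag} to a cover by short arcs, each contained in
$U$ or disjoint from $I$. The connected group $\cG(I)$ is generated by
$V\cap\cG(I)$, so we may assume that $g\in V$. Then $g=f_1(g)\cdots f_m(g)$ is an
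equation in $\cG(I)$, and each non-trivial factor gives a letter in $U$.

(ii) It suffices to prove the inclusion $\subset$ for all $U$ and all $c$. By (i),
it is enough to check that $[g][h][g]^{-1}\in C(g\cdot U)$ for $g\in\cG(J)$ and
$h\in\cG(J')$, where $J$ and $J'\subset U$ are short arcs. We have
\[
[g][h][g]^{-1}=[ghg^{-1}].
\]
This follows from \eqref{eq: rule} if the arcs meet, and both sides equal $[h]$ if
they do not. Finally, $ghg^{-1}$ is supported in $g\cdot U$.
\end{proof}

\begin{lemma}\label{lem: puncture}
Let $U\subset S^1$ be open and let $x\in\R$. If $c\in C(U)$ and $\pi(c)=e$, then
$c\in C(U\setminus x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: letters}(i), we can write
\[
c=[g_n]\cdots[g_1]\,d,\qquad g_k\in\cG(J_k),\qquad d\in C(U\setminus x),
\]
with short arcs $J_k\subset U$. Choose such an expression with $n$ minimal. We must
show that $n=0$.

Put $x_0:=x$ and $x_k:=g_k\cdot x_{k-1}\in\R$. The element $g_{k-1}\cdots g_1$
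preserves $U$ and sends $x$ to $x_{k-1}$, so Lemma~\ref{lem: letters}(ii) gives
\begin{equation}\label{eq: absorb}
C(U\setminus x_{k-1})\;[g_{k-1}]\cdots[g_1]\;=\;[g_{k-1}]\cdots[g_1]\;C(U\setminus x).
\end{equation}
In other words, a factor from $C(U\setminus x_{k-1})$ standing in the $k$-th
position can be absorbed into $d$. By minimality,
$[g_k]\notin C(U\setminus x_{k-1})$. Hence $x_{k-1}$ lies in a lift $\tilde J_k$ of
$J_k$. As $g_k$ preserves that lift,
\[
x_{k-1},\,x_k\in\tilde J_k\qquad(1\le k\le n).
\]

Since $\pi(c)=e$, the product $g_n\cdots g_1=\pi(d)^{-1}$ is supported in
$U\setminus x$. This rules out $n=1$, and it shows that $x_n=x_0$.

Suppose that $n\ge2$. The sequence $x_0,\dots,x_n$ is not strictly monotone, so there
is an index $0<k<n$ with
\[
(x_{k-1}-x_k)(x_{k+1}-x_k)\ge0 .
\]
One of the points $x_{k-1}$, $x_{k+1}$ then lies on the closed segment from $x_k$ to
the other. So both lie in $\tilde J_l$, where $l$ is $k$ or $k+1$. As $g_{k+1}g_k$
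sends $x_{k-1}$ to $x_{k+1}$, Lemma~\ref{lem: germ} yields
\[
g_{k+1}g_k=gh,\qquad g\in\cG(J_l),\qquad h\in\cG(S^1\setminus x_{k-1}).
\]
The arcs $J_k$ and $J_{k+1}$ meet at the image of $x_k$. Their union contains the
supports of $g_k$, $g_{k+1}$ and $g$, hence also that of $h$. By \eqref{eq: rule},
\[
[g_{k+1}][g_k]=[g][h],\qquad\text{with}\quad [h]\in C(U\setminus x_{k-1}).
\]
Absorbing $[h]$ into $d$ by \eqref{eq: absorb}, we obtain an expression for $c$ with
$n-1$ letters, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cover}]
Let $c\in\ker\pi$. Choose a finite set $F\subset S^1$ whose complement is a disjoint
union of short arcs $J_1,\dots,J_r$. Applying Lemma~\ref{lem: puncture} once for each
point of $F$, we find that $c\in C(S^1\setminus F)$. Letters in different arcs $J_i$
commute, so Lemma~\ref{lem: letters}(i) gives $c=[g_1]\cdots[g_r]$ with
$g_i\in\cG(J_i)$. The $g_i$ have disjoint supports and their product is $e$. They are
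therefore all trivial, and $\pi$ is injective.

Apply Lemma~\ref{lem: frag} to a cover by short arcs. The map
$g\mapsto[f_1(g)]\cdots[f_m(g)]$ is a continuous section of $\pi$ over $V$. Since $V$
generates the connected group $\cG$, the map $\pi$ is surjective. Its inverse is
continuous on $V$, and hence everywhere.
\end{proof}

\subsection{The based groups}

In this section, $\cG$ is $\Omega G$ or $\Diff_*(S^1)$. Theorem~\ref{thm: main}
already applies to these groups, and it remains to dispense with the intervals that
have $0$ in their interior.

\begin{proof}[Proof of Theorem~\ref{thm: based}]
Let $H$ be a Hausdorff group, and let $\rho_I:\hG(I)\to H$, for $0\notin\mathring I$,
be a compatible system of continuous homomorphisms. By Theorem~\ref{thm: main}, it
suffices to show that the system extends uniquely to all intervals.

Suppose that $0\in\mathring I$, and cut $I$ at $0$ into $I_-=[-r,0]$ and $I_+=[0,s]$.
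Write $\rho_\pm:=\rho_{I_\pm}$. Elements of $\cG$ agree with $e$ to infinite order at
$0$, so $\cG(I)=\cG(I_-)\times\cG(I_+)$ as topological groups. Thus $\hG(I)$ is the
product of the two normal subgroups $\hG(I_\pm)$, whose intersection is $Z$. The maps
$\rho_\pm$ agree on $Z$, because $I_-$ and $I_+$ are joined by a zig-zag of
inclusions of intervals not having $0$ in their interior. We claim that
\begin{equation}\label{eq: based}
\rho_-(a)\,\rho_+(b)\,\rho_-(a)^{-1}=\rho_+(aba^{-1})
\qquad\text{for } a\in\hG(I_-),\ b\in\hG(I_+).
\end{equation}
If $0\notin\supp q(a)$, this holds because $a$ and $b$ both lie in $\hG([0,1-\delta])$
for small $\delta>0$. Such elements $a$ are dense in $\hG(I_-)$. Indeed, let $\phi_t$
be the flow of a vector field on $S^1$ that points into $I_-$ at both ends. Any
$g\in\cG(I_-)$ is the limit as $t\downarrow0$ of the loops $g\circ\phi_t^{-1}$, or of
the diffeomorphisms $\phi_t\, g\,\phi_t^{-1}$. These are supported in the interior of
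$I_-$, and the approximation lifts to $\hG(I_-)$ by means of a local section. Both
sides of \eqref{eq: based} are continuous in $a$ and $H$ is Hausdorff, so the claim
follows.

Consequently $\rho_I(ab):=\rho_-(a)\rho_+(b)$ is a well-defined homomorphism on
$\hG(I)$, and it is the only one extending $\rho_-$ and $\rho_+$. It is continuous
because, as in \eqref{eq: lift}, the factors $a$ and $b$ can be chosen continuously
near $e$. The extended system is compatible with inclusions, since this can be
checked on each side of $0$ separately.
\end{proof}

\begin{remark*}
Henriques suggests that Theorem~\ref{thm: based} fails in the category of all
topological groups, and it does. Let $\Gamma_-$ and $\Gamma_+$ be the groups of left
and right germs at $0$ of elements of $\cG$. If $0\notin\mathring I$, then $\cG(I)$
maps trivially to at least one of them. Taking germs therefore defines a homomorphism
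of abstract groups from $\colim_{0\notin\mathring I}\cG(I)$ onto the free product
$\Gamma_-*\Gamma_+$. So elements of $\cG(I_-)$ and $\cG(I_+)$ with non-trivial germs
do not commute in that colimit, although they commute in $\cG$.
\end{remark*}

\end{document}
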